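\documentclass[reqno]{amsart}
\usepackage[scale=0.75, centering, headheight=14pt]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Leb}[1]{{\mathscr L}^{#1}}
\newcommand{\e}{\varepsilon}
\newcommand{\X}{\mathbf{X}}
\renewcommand\div{\operatorname{div}}

\title{On the zero-noise limit for SDE's with nearly incompressible drift}
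\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study SDE's with a small Brownian noise whose drift is bounded, $BV$ in space and nearly incompressible. By the theorem of Bianchini and Bonicatto, such a drift has a unique regular Lagrangian flow, and we ask whether the zero-noise limit recovers it. We prove that it does when the divergence of the drift is an integrable function. We then show that in general it does not. In every dimension $d\geq4$ we construct a drift in this class for which the zero-noise limit does not exist, and for which vanishing viscosity fails to converge to the unique bounded solution of the continuity equation.
\end{abstract}
\maketitle

\section{Introduction}
This paper compares two ways of giving a flow to a rough vector field: imposing a bound on compression, and adding a vanishing noise. We start with the first.

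\begin{definition}
Let $b:[0,T]\times\T^d\to\R^d$ be a bounded Borel vector field. An integral curve of $b$ is a continuous curve such that $\gamma(t)-\gamma(0)=\int_0^tb(s,\gamma(s))ds$ for all $t$. A finite measure on curves has bounded compression if, for some constant $\Lambda$, all its one-time marginals are at most $\Lambda\Leb{d}$. A regular Lagrangian flow of $b$ is a Borel map $x\mapsto\X(\cdot,x)$ such that, for almost every $x$, $\X(\cdot,x)$ is an integral curve starting from $x$, and whose law under $\Leb{d}$ has bounded compression. Finally, $b$ is nearly incompressible if the continuity equation
\begin{equation}\label{eqn_CE}\tag{CE}
\partial_tf+\div(bf)=0
\end{equation}
has a weak solution $\rho$ with $\Lambda^{-1}\leq\rho\leq\Lambda$ for some constant $\Lambda$.
\end{definition}

DiPerna and Lions \cite{DPL} prove existence and uniqueness of the regular Lagrangian flow for Sobolev vector fields with bounded divergence, and Ambrosio \cite{Amb} does so for $BV$ vector fields. The velocity fields produced by hyperbolic conservation laws have shocks, so their divergence is only a measure, but they often transport a density bounded above and below \cite{Bressan,ABD}. This motivated the study of nearly incompressible $BV$ vector fields and Bressan's compactness conjecture. Bianchini and Bonicatto \cite{BB} prove this conjecture, together with the well-posedness of \eqref{eqn_CE} in this class. See \cite{ABRV} for recent developments.

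Let us recall what is known about the second way. Pitcho \cite{Pitcho} considers divergence-free drifts in $L^1_{loc}((0,T];BV)$ and keeps the initial point random. Every zero-noise limit is then an incompressible measure on integral curves. He shows that there is only one such measure, even for the vector field of Depauw \cite{Depauw}. Eulerian selection results for divergence-free fields are proved in \cite{BCC,MPS}, and one-sided Lipschitz drifts are studied in \cite{LS}. Examples where a vanishing noise or diffusivity fails to select are constructed in \cite{CCS,HT,GGS}. For a bounded divergence-free drift, the argument of \cite{Pitcho} shows that such a failure requires the inviscid problem to be ill-posed.

For nearly incompressible $BV$ drifts the inviscid problem is well-posed, but the convergence of the zero-noise limit has, to our knowledge, remained open. The density $\rho$ does not solve the viscous equation, and so it gives no control on the compression of the noisy flow. We extend the method of \cite{Pitcho} to drifts with integrable divergence, and we show by a counterexample that convergence can fail once the divergence has a singular part.

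\subsection{Notations and conventions}
We write $\T^d=\R^d/\Z^d$, $\Gamma_T=C([0,T];\T^d)$ and $e_t(\gamma)=\gamma(t)$. Increments of curves are computed on lifts to $\R^d$. Vector fields are bounded and Borel, and measures converge in the narrow sense unless we say otherwise. The oscillation of a curve on an interval is the diameter of its image. If $\xi\in\T^k$ and $1/E\in\N$, then $[\xi]_E$ is the representative of $\xi$ modulo $E\Z^k$ in $[-E/2,E/2)^k$.

\subsection{Review of SDE theory}
For $\nu>0$ we consider
\begin{equation}\label{eqn_SDE}\tag{SDE}
Z_t=Z_0+\int_0^tb(s,Z_s)ds+\nu W_t,\qquad t\in[0,T],
\end{equation}
where $W$ is a standard Brownian motion and $Z_0$ is uniform on $\T^d$ and independent of $W$. This equation has a unique strong solution \cite{Ver}, whose law we denote by $\eta^b_\nu$. For bounded $f_0$, the densities $f^\nu(t,\cdot)$ of the measures $(e_t)_\#\big((f_0\circ e_0)\eta^b_\nu\big)$ solve
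\begin{equation}\label{eqn_visc}
\partial_tf^\nu+\div(bf^\nu)=\frac{\nu^2}{2}\Delta f^\nu,\qquad f^\nu(0,\cdot)=f_0.
\end{equation}
Let $\mathscr W_\nu$ be the law of $Z_0+\nu W$. All its one-time marginals are $\Leb{d}$.

\begin{lemma}\label{lem_girsanov}
Fix $\nu>0$. Then $\eta^b_\nu\ll\mathscr W_\nu$. If $b_k\to b$ in $L^1((0,T)\times\T^d)$ and $\sup_k\|b_k\|_\infty<\infty$, then $\eta_\nu^{b_k}\to\eta^b_\nu$ in total variation.
\end{lemma}
\begin{proof}
By Girsanov's theorem, the density of $\eta^b_\nu$ is the exponential of $\nu^{-2}\big(\int_0^Tb\cdot d\gamma-\frac12\int_0^T|b|^2dt\big)$. The exponents for $b_k$ converge in $L^2(\mathscr W_\nu)$ to the exponent for $b$. We conclude by Scheff\'e's lemma.
\end{proof}

Since $b$ is bounded, the family $\{\eta^b_\nu\}_{0<\nu<1}$ is tight. Following \cite{Pitcho}, we call its limit points as $\nu\downarrow0$ the \emph{zero-noise flows} of $b$.

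\begin{question}\label{question}
Let $b\in L^1((0,T);BV(\T^d;\R^d))$ be bounded and nearly incompressible. Is the law of its regular Lagrangian flow the only zero-noise flow of $b$?
\end{question}

\subsection{Measures with bounded compression}
We shall use the following uniqueness theorem.

\begin{theorem}[\cite{Amb,BB}]\label{thm_uniq}
Let $b\in L^1((0,T);BV(\T^d;\R^d))$ be bounded. Assume that $\div b\in L^1((0,T)\times\T^d)$, or that $b$ is nearly incompressible. Then a bounded weak solution of \eqref{eqn_CE} is determined by its initial datum.
\end{theorem}

The second case is due to Bianchini and Bonicatto. In the first case, Ambrosio's renormalisation theorem states that
\[
\partial_t\beta(f)+\div(b\beta(f))=(\beta(f)-f\beta'(f))\div b
\]
for every bounded solution $f$ and every $\beta\in C^1(\R)$. For $\beta(s)=\sqrt{\e^2+s^2}-\e$ we have $|\beta(s)-s\beta'(s)|\leq\e$, so $|f|$ solves \eqref{eqn_CE}. We apply this to a solution with zero initial datum, extended by zero to negative times, and find that it vanishes.

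The Lagrangian form of Theorem \ref{thm_uniq} is standard \cite{AC}.

\begin{lemma}\label{lem_pairs}
Let $b$ be as in Theorem \ref{thm_uniq} and $t\leq T$. Let $\pi$ be a finite measure on pairs $(\gamma,\gamma')$ of integral curves of $b$ on $[0,t]$ with $\gamma(0)=\gamma'(0)$. If both marginals of $\pi$ have bounded compression, then $\gamma=\gamma'$ for $\pi$-a.e. pair.
\end{lemma}
\begin{proof}
Fix $s\leq t$ and a ball $B$, and restrict $\pi$ to $\{\gamma(s)\in B,\ \gamma'(s)\notin B\}$. The one-time marginals of $\gamma$ and of $\gamma'$ give two bounded solutions of \eqref{eqn_CE} with the same initial datum. They coincide, and at time $s$ they are mutually singular. So the restricted measure is zero. Now let $s$ and $B$ vary in countable dense families.
\end{proof}

In particular, $b$ has at most one regular Lagrangian flow, and we denote its law by $\eta^b$. Suppose that $\eta$ is concentrated on integral curves, has bounded compression and satisfies $(e_0)_\#\eta=\Leb{d}$. Let $\{\eta_x\}$ be its disintegration with respect to $e_0$. Lemma \ref{lem_pairs}, applied to $\int\eta_x\otimes\eta_x\,dx$, shows that the regular Lagrangian flow exists and that $\eta=\eta^b$. When $b$ is nearly incompressible, such an $\eta$ is obtained by applying the superposition principle \cite{AC} to $\rho$ and weighting each curve by $1/\rho(0,\gamma(0))$.

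\subsection{Statement of the results}
Our first theorem answers Question \ref{question} when the divergence has no singular part. It requires no pointwise bound on the divergence.

\begin{theorem}\label{thm_positive}
Let $b\in L^1((0,T);BV(\T^d;\R^d))$ be bounded, with $\div b\in L^1((0,T)\times\T^d)$. Assume that $b$ has a regular Lagrangian flow, which is the case if $b$ is nearly incompressible. Then $\eta^b_\nu\to\eta^b$ as $\nu\downarrow0$.
\end{theorem}

Our main theorem shows that the answer to Question \ref{question} is negative in general.

\begin{theorem}\label{thm_main}
Let $d\geq4$ and $T=2$. There exist a bounded, nearly incompressible vector field $b\in L^1((0,T);BV(\T^d;\R^d))$ and two sequences $\nu_k,\nu_k'\to0$ such that
\begin{enumerate}
\item $\eta^b_{\nu_k'}\to\eta^b$;
\item no subsequence of $(\eta^b_{\nu_k})$ converges to $\eta^b$.
\end{enumerate}
More precisely, let $f_0$ be the indicator function of $\{1/8\leq x_1\leq3/8\}$, and let $f$ be the bounded solution of \eqref{eqn_CE} with this initial datum. Then the solutions of \eqref{eqn_visc} satisfy
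\begin{equation}\label{eqn_gap}
\int_{\{1/4\leq x_1\leq3/4\}}f^{\nu_k}(T,x)dx\geq2^{-10}\quad\forall k,\qquad\text{whereas}\qquad\int_{\{1/8<x_1<7/8\}}f(T,x)dx\leq2^{-12}.
\end{equation}
\end{theorem}

Thus the well-posedness of a linear transport problem does not imply the convergence of its viscous approximation. We do not know the answer to Question \ref{question} in dimensions $d\leq3$, nor for autonomous drifts.

\subsection{Our argument and organisation of this paper}
For Theorem \ref{thm_positive}, we stop the noisy particle when the integral of $|\div b|$ along its path reaches a threshold. The stopped process has bounded compression, so its limit is identified as in \cite{Pitcho}. The bound on compression also carries the stopping rule to the limit, where a high threshold is rarely reached. Stopped flows appear in a related role in \cite{ACF}.

For Theorem \ref{thm_main}, the first coordinate undergoes a compression in which each fluid element is compressed at most once, by a fixed factor. Neither the density bounds nor the $BV$ norm depend on the order in which the elements are treated. We can therefore adapt this order to infinitely many noise levels at no cost.

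For a given noise level, we compress small cells in a hierarchical order and insert pauses. During a pause, the noise carries the particle into fluid which is about to be compressed, much as in a Brownian ratchet \cite{Reimann}. A supercritical branching argument shows that the noisy particle visits a very large number of cells while they are active. An integral curve visits only one at each level. In the active cells we add contractions of the other three coordinates. They have almost no effect on integral curves, but they drive the noisy particle into thin tubes. A shear supported in these tubes has a small $BV$ norm and moves a fixed fraction of the noisy particles by a distance $1/2$. A different multiscale phenomenon for $BV$ fields, superexponential mixing, is exhibited in \cite{BRC}; we do not use that construction.

Section \ref{sec_positive} contains the proof of Theorem \ref{thm_positive}. In Section \ref{sec_compression} we build and analyse the one-dimensional compression. In Section \ref{sec_counter} we add the other coordinates and prove Theorem \ref{thm_main}.

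\section{Uniqueness of the zero-noise flow for integrable divergence}\label{sec_positive}
Throughout this section $b$ is as in Theorem \ref{thm_positive}. We fix a Borel representative of $\div b$. By Lemma \ref{lem_girsanov}, it is integrable along $\eta^b_\nu$-almost every curve. The following inequality takes the place of incompressibility.

\begin{lemma}\label{lem_liouville}
For all $\nu>0$, $t\in[0,T]$ and nonnegative $\phi\in C(\T^d)$,
\[
\int_{\Gamma_T}\phi(\gamma(t))\exp\Big(\int_0^t\div b(s,\gamma(s))ds\Big)\eta^b_\nu(d\gamma)\leq\int_{\T^d}\phi(x)dx.
\]
\end{lemma}
\begin{proof}
Let $b_k$ be mollifications of $b$ in space. For the drift $b_k$ and a fixed Brownian path, $Z_0\mapsto Z_t$ is a diffeomorphism of $\T^d$ with Jacobian $\exp\int_0^t\div b_k(s,Z_s)ds$. Hence the claim holds with equality for $b_k$. In $L^1(\mathscr W_\nu)$, the densities of $\eta^{b_k}_\nu$ converge to that of $\eta^b_\nu$, and $\int_0^t\div b_k(s,\gamma(s))ds$ converges to $\int_0^t\div b(s,\gamma(s))ds$. Fatou's lemma gives the result.
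\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_positive}]
Let $\eta$ be a zero-noise flow of $b$. Let $\X$ be the regular Lagrangian flow, with compression constant $\Lambda$. Write $u=|\div b|$ and fix $\kappa>0$.

\medskip
\textbf{Step 1.} (Stopping) Let $\mathcal Q_\nu$ be the law on $\Gamma_T\times[0,T]$ of $(Z,\tau)$, where
\[
\tau:=T\wedge\inf\Big\{t:\int_0^tu(s,Z_s)ds\geq\kappa\Big\}.
\]
Along a sequence $\nu\downarrow0$, these laws converge to a measure $\mathcal Q$ with first marginal $\eta$. By Lemma \ref{lem_liouville},
\begin{equation}\label{eqn_stopped}
\int\phi(\gamma(t))\mathbf 1_{\{\tau>t\}}\,d\mathcal Q_\nu\leq e^\kappa\int_{\T^d}\phi(x)dx
\end{equation}
for continuous $\phi\geq0$. The integrand is lower semicontinuous, so $\mathcal Q$ also satisfies \eqref{eqn_stopped}. Hence, for every $v\in L^1((0,T)\times\T^d)$, the expectation of $\int_0^\tau|v(s,\gamma(s))|ds$ under $\mathcal Q_\nu$ or $\mathcal Q$ is at most $e^\kappa\|v\|_{L^1}$.

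\medskip
\textbf{Step 2.} (Passage to the limit) Consider the functionals
\[
1\wedge\sup_{t\leq\tau}\Big|\gamma(t)-\gamma(0)-\int_0^tb(s,\gamma(s))ds\Big|\qquad\text{and}\qquad(T-\tau)\Big|\kappa-\int_0^\tau u(s,\gamma(s))ds\Big|.
\]
Under $\mathcal Q_\nu$, the first has expectation at most $\nu\E\sup_t|W_t|$ and the second vanishes. If $b$ and $u$ are replaced by continuous approximations in $L^1$, both functionals become bounded and continuous. By Step 1, this changes their expectations by an arbitrarily small amount, uniformly for $\mathcal Q_\nu$ and $\mathcal Q$. So both vanish $\mathcal Q$-almost surely.

\medskip
\textbf{Step 3.} (Identification) For rational $t$, apply Lemma \ref{lem_pairs} on $[0,t]$ to the law of $(\gamma,\X(\cdot,\gamma(0)))$ under the restriction of $\mathcal Q$ to $\{\tau>t\}$. We obtain that $\gamma=\X(\cdot,\gamma(0))$ on $[0,\tau]$, $\mathcal Q$-almost surely. By Step 2,
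\[
\eta\big(\gamma\neq\X(\cdot,\gamma(0))\big)\leq\mathcal Q(\tau<T)\leq\Leb{d}\Big(\Big\{x:\int_0^Tu(s,\X(s,x))ds\geq\kappa\Big\}\Big)\leq\frac{\Lambda\|u\|_{L^1}}{\kappa}.
\]
Letting $\kappa\to\infty$ gives $\eta=\eta^b$.
\end{proof}

\section{A compression which retains the noisy particle}\label{sec_compression}
We fix a large integer $m$, to be chosen in Proposition \ref{prop_rich}, and we set
\begin{equation}\label{eqn_constants}
p:=\lceil m^{1/20}\rceil,\qquad M:=2mp,\qquad\lambda:=\frac1{4M},\qquad r:=\lceil M^{9/10}\rceil.
\end{equation}
Constants denoted by $C$ may depend on $m$. We call the initial position $h\in[0,1)$ of a point of $\T$ its \emph{label}.

\subsection{Schedules}
\begin{definition}
A schedule consists of a number $\vartheta>0$ and a function $\theta:[0,1/2)\to(0,1-\vartheta)$ which is constant on the intervals $[i\ell,(i+1)\ell)$, $i\in\N\cup\{0\}$, for some negative power $\ell$ of $M$.
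\end{definition}

A schedule prescribes that the label $h<1/2$ is compressed by the factor $\lambda$ during $[\theta(h),\theta(h)+\vartheta)$, while the labels in $[1/2,1)$ expand to compensate. Precisely, for $t\in\R$ set
\begin{align*}
G(t,h)&:=\vartheta^{-1}\Leb{1}\big(\{h'\in[0,h):\theta(h')\leq t<\theta(h')+\vartheta\}\big)&&\text{for }h\in[0,1/2],\\
G(t,h)&:=2(1-h)G(t,1/2)&&\text{for }h\in[1/2,1],
\end{align*}
and for $t\in[0,1]$ define
\[
\Phi_t(h):=h-(1-\lambda)\int_0^tG(s,h)ds,\qquad g(t,\Phi_t(h)):=-(1-\lambda)G(t,h).
\]
Then $\Phi_t$ is a homeomorphism of $\T$ with $\lambda\leq\partial_h\Phi_t\leq2$, and $\Phi_1(h)=\lambda h$ on $[0,1/2]$. It is the flow of the vector field $g$, which is Lipschitz in space uniformly in time. We call $a:=\sup_tG(t,1/2)$ the \emph{speed} of the schedule. It satisfies
\begin{equation}\label{eqn_g}
|g|\leq a,\qquad\int_\T|\partial_xg(t,x)|dx\leq2a.
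\end{equation}
Moreover, $g(t,\cdot)$ is nonincreasing on $\Phi_t([0,1/2])$. It is constant on $\Phi_t(I)$ if no label of the interval $I\subset[0,1/2]$ is being compressed at time $t$.

\subsection{Refinement of a schedule}
Fix a schedule $(\theta,\vartheta)$. For a large integer $n$, put $q:=M^{-n}$ and
\begin{equation}\label{eqn_scales}
\nu:=q^{100},\qquad R:=q^{99},\qquad Q:=q^{-90},\qquad J:=30n,\qquad K:=40n.
\end{equation}
Define lengths and durations by
\[
L_j:=M^{-j}q^{101},\qquad w_j:=\frac{L_j}{2m}=pL_{j+1},\qquad\sigma_j:=\Big(\frac{L_{j+1}}{\nu}\Big)^2,
\]
\[
T_K:=2\sigma_K,\qquad T_j:=m(\sigma_j+T_{j+1})\quad\text{for }0\leq j<K.
\]
Downward induction gives $T_j\leq2m\sigma_j$, and $T_{j+1}\leq\sigma_j$ for $j<K$. We record that
\begin{equation}\label{eqn_values}
L_J=q^{131},\qquad L_K=q^{141},\qquad\sigma_J=M^{-2}q^{62},\qquad\sigma_K=M^{-2}q^{82},\qquad T_0\leq q^2.
\end{equation}

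A \emph{segment} is an interval of labels $I=[iR,(i+1)R)\subset[0,1/2)$. The segments are arranged in \emph{groups} of $Q$ consecutive ones. A group has length $q^9$, so for large $n$ the function $\theta$ is constant on each group. The $k$-th segment of a group, $0\leq k<Q$, is given the starting time $t_I:=\theta+k\vartheta/Q$.

A \emph{cell of level} $j\in\{0,\dots,K\}$ is an interval $v=[iL_j,(i+1)L_j)\subset[0,1/2)$. Its centre is denoted by $c_v$. If $j<K$, its \emph{children} are the $M$ cells of level $j+1$ which it contains. Each cell $v$ of level $j$ is \emph{active} during an interval $[t_v,t_v+T_j]$, defined as follows.
\begin{itemize}
\item All cells of level $0$ in a segment $I$ start at time $t_v=t_I$.
\item If $j<K$, the active interval of $v$ is divided into $m$ \emph{rounds} of length $\sigma_j+T_{j+1}$. The $i$-th round begins with a \emph{pause} of length $\sigma_j$. At the end of this pause, the $2p$ children which lie at distance between $(i-1)w_j$ and $iw_j$ from $c_v$ all start.
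\item A cell of level $K$ has a single pause $[t_v,t_v+\sigma_K]$, and is compressed during $[t_v+\sigma_K,t_v+2\sigma_K)$.
\end{itemize}
The \emph{refined schedule} is given by $\vartheta':=\sigma_K$ and by $\theta':=t_v+\sigma_K$ on each cell $v$ of level $K$. Primes will denote the objects attached to it. A cell is uncompressed when it starts and fully compressed when its active interval ends. During its pauses it moves rigidly.

The starting times of the segments have been staggered so that the following holds.

\begin{lemma}\label{lem_refine}
For large $n$, the pair $(\theta',\vartheta')$ is a schedule. As $n\to\infty$, we have $\limsup a'\leq a$, $\Phi'\to\Phi$ uniformly, and $g'\to g$ in $L^1((0,1)\times\T)$.
\end{lemma}
\begin{proof}
The first claim follows from $\theta\leq\theta'$ and $\theta'+\vartheta'\leq\theta+\vartheta+T_0$. On a segment $I$, the function $\theta'-t_I$ is $L_0$-periodic. Its distribution $\mu$ is a probability measure on $[0,T_0-\vartheta']$ which does not depend on $I$. A group with old starting time $\theta$ contributes to $G'(t,1/2)$ the amount
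\begin{equation}\label{eqn_group}
\frac R{\vartheta'}\int N(t-\theta-s)\mu(ds),\qquad N(u):=\#\{0\leq k<Q:u-\vartheta'<k\vartheta/Q\leq u\}.
\end{equation}
It contributes $QR\vartheta^{-1}\mathbf 1_{[0,\vartheta)}(t-\theta)$ to $G(t,1/2)$. We have
\[
N(u)\leq\frac Q\vartheta\int_{-\vartheta/Q}^{\vartheta'}\mathbf 1_{[0,\vartheta)}(u-s')ds'.
\]
Summing over the groups gives $a'\leq a(1+\vartheta/(Q\vartheta'))$, and $Q\vartheta'=M^{-2}q^{-8}\to\infty$.

Now fix $t$ different from the finitely many values of $\theta$ and $\theta+\vartheta$, and let $n$ be large. If $t\notin[\theta,\theta+\vartheta]$, then \eqref{eqn_group} vanishes. Otherwise $N=Q\vartheta'/\vartheta+O(1)$ in \eqref{eqn_group}, which therefore equals $QR\vartheta^{-1}(1+o(1))$. So $G'(t,h)-G(t,h)\to0$ uniformly over the endpoints $h$ of the groups. Since both functions are monotone on $[0,1/2]$ and $G(t,\cdot)$ is continuous, the convergence is uniform in $h\in[0,1]$. By dominated convergence, $\Phi'\to\Phi$ uniformly. As $g$ is Lipschitz in space, $g'(t,\cdot)\to g(t,\cdot)$ uniformly for almost every $t$, and the last claim follows.
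\end{proof}

\subsection{The noisy particle}
Let $X_0$ be uniform on $\T$, let $B$ be an independent Brownian motion on $[0,2]$, and let $(\mathcal F_t)$ be the filtration they generate. With $\nu$ as in \eqref{eqn_scales}, consider
\begin{equation}\label{eqn_X}
dX_t=g'(t,X_t)dt+\nu dB_t,\qquad t\in[0,1].
\end{equation}

\begin{lemma}\label{lem_shadow}
Suppose that $X_s=\Phi'_s(h)$ with $h\in[1/8,3/8]$, and that $\nu B$ has oscillation at most $\omega<\lambda/8$ on $[s,t]$. Then $|X-\Phi'(h)|\leq\omega$ on $[s,t]$.
\end{lemma}
\begin{proof}
Let $\zeta:=X-\Phi'(h)$. As long as $|\zeta|<\lambda/8$, both points lie in the region where $g'$ is nonincreasing, so the drift of $\zeta$ points towards $0$. Hence $|\zeta_u|\leq\nu|B_u-B_{u'}|\leq\omega$, where $u'$ is the last zero of $\zeta$ before $u$. In particular $|\zeta|$ never reaches $\lambda/8$.
\end{proof}

From now on we consider cells $v\subset[1/8,3/8]$, and we write $X^v_t:=X_t-\Phi'_t(c_v)$. A cell $v$ of level $j$ is \emph{hit} if $|X^v_{t_v}|\leq L_j/4$. A round of a cell of level $j<K$ is \emph{calm} if the oscillation of $\nu B$ on it is at most $w_j/8$.

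\begin{lemma}\label{lem_sweep}
Let $v$ be a cell of level $j<K$ which is hit, and let $2m/3+1\leq i\leq m$. If the first $i-1$ rounds of $v$ are calm, then $|X^v|\leq w_j/4$ at the beginning of the $i$-th round.
\end{lemma}
\begin{proof}
Write $w=w_j$, and let $u_k$ be the value of $|X^v|$ at the beginning of round $k$. We show by induction on $k\leq i$ that
\begin{equation}\label{eqn_uk}
u_k\leq\max\Big\{\frac{mw}2-\frac{3(k-1)w}4,\ \frac w4\Big\}.
\end{equation}
For $k=1$ this holds because $v$ is hit. At the beginning of round $k$, the image of $v$ extends at least $(m-k+1)w$ on each side of $\Phi'(c_v)$. So \eqref{eqn_uk} implies that the particle is at $\Phi'(h)$ for some label $h\in\bar v$.

If $|h-c_v|\geq kw$, then $\Phi'(h)$ approaches $\Phi'(c_v)$ by $(1-\lambda)w$ during the round. Otherwise it ends the round within $\lambda mw\leq w/8$ of $\Phi'(c_v)$. If the round is calm, Lemma \ref{lem_shadow} gives $u_{k+1}\leq\max\{u_k-3w/4,\,w/4\}$. This proves \eqref{eqn_uk}, and the lemma follows.
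\end{proof}

We now define \emph{rich} cells by downward induction. A cell of level $K$ is rich if it is hit and the oscillation of $\nu B$ during its pause is at most $L_K/8$. A cell of level $j<K$ is rich if it is hit, all its rounds are calm, and at least $r$ of its first $m-1$ rounds contain a rich child. Whether a cell is rich is known at the end of its active interval.

\begin{proposition}\label{prop_rich}
If $m$ is larger than an absolute constant, then for all large $n$ and every cell $v\subset[1/8,3/8]$,
\[
\Prob(v\text{ is rich}\mid\mathcal F_{t_v})\geq\frac12\qquad\text{on the event that $v$ is hit.}
\]
\end{proposition}
\begin{proof}
At level $K$ this is clear for large $m$, because $\nu\sqrt{\sigma_K}=L_K/M$. Let $v$ be a cell of level $j<K$ which is hit, and assume the claim at level $j+1$. Write $w=w_j$ and $L=L_{j+1}=\nu\sqrt{\sigma_j}$.

\medskip
\textbf{Step 1.} (Calm rounds) A round lasts at most $2\sigma_j$, and $w=pL$. So the conditional probability that some round of $v$ is not calm is at most $C_0m\exp(-p^2/C_0)$, with $C_0$ absolute. This is at most $1/4$ for large $m$.

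\medskip
\textbf{Step 2.} (One round) Let $2m/3+1\leq i\leq m-1$, and suppose that the earlier rounds are calm. By Lemma \ref{lem_sweep}, $|X^v|\leq w/4$ at the beginning of round $i$. During the pause of this round, the children which are about to start have their centres at the signed distances
\[
\pm\big(\lambda(i-1)w+(k-\tfrac12)L\big),\qquad1\leq k\leq p,
\]
from $\Phi'(c_v)$. Since $\lambda mw=L/8$, one of these centres is within $L$ of the particle at the beginning of the pause.

During the pause, $X^v$ has the same increments as $\nu B$ for as long as $|X^v|<w$. Consider the event that these increments stay within $2L$ and bring the particle, at the end of the pause, within $L/4$ of that centre. By Brownian scaling, it has conditional probability at least an absolute constant $c_0>0$. On this event $|X^v|<w$ throughout the pause, provided $p\geq4$, and the child is hit. By the induction hypothesis, round $i$ contains a rich child with conditional probability at least $c_0/2$.

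\medskip
\textbf{Step 3.} (Counting) For the rounds $i$ of Step 2, let $\chi_i$ indicate that round $i$ contains a rich child or that an earlier round is not calm. There are at least $m/4$ such rounds, and each $\chi_i$ has conditional mean at least $c_0/2$ given the past. Chebyshev's inequality for the associated martingale gives
\[
\Prob\Big(\sum_i\chi_i<\frac{c_0m}{16}\ \Big|\ \mathcal F_{t_v}\Big)\leq\frac{256}{c_0^2m}.
\]
For large $m$ the right-hand side is at most $1/4$, and $r\leq4m^{0.945}+1\leq c_0m/16$. Together with Step 1, this proves the claim.
\end{proof}

We fix $m$ accordingly. The cells of level $J$ will be called \emph{stations}.

\begin{corollary}\label{cor_visits}
There are events $\Omega_n$, depending only on $X_0$ and $B$, with $\liminf_n\Prob(\Omega_n)\geq2^{-5}$, on which the following holds.
\begin{enumerate}
\item We have $\sup_{[0,2]}|\nu B|\leq R/16$, and $X_0$ lies in a segment $I\subset[1/8,3/8]$. For all $t\in[0,1]$, we have $X_t\in\Phi'_t(I)$ and $|X_t-\Phi'_t(X_0)|\leq R$.
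\item The segment $I$ contains at least $q^{-27}$ rich stations, with non-overlapping active intervals.
\item For each of these stations $v$, we have $|X^v|\leq3w_J/8$ during its last pause. Before this pause, there are at least $q^{-9}$ cells $u\subset v$ of level $K$, with disjoint pauses, such that $|X^u|\leq3L_K/8$ during the pause of $u$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $\Omega_n$ be the event that $X_0$ lies in the central half of a segment $I\subset[1/8,3/8]$, that $\sup_{[0,2]}|\nu B|\leq\lambda R/16$, and that some cell of level $0$ in $I$ is rich. The condition on $B$ has probability tending to one, since $R/\nu\to\infty$. By Lemma \ref{lem_shadow}, it implies $|X_t-\Phi'_t(X_0)|\leq\lambda R/8$. The point $\Phi'_t(X_0)$ is at distance at least $\lambda R/4$ from the ends of $\Phi'_t(I)$, so (i) follows.

Until time $t_I$ the segment moves rigidly. Suppose that the bound on $B$ holds up to $t_I$ and that $X_0$ is in the central half of $I$. Then a cell of level $0$ in $I$ is hit exactly when $X_0+\nu B_{t_I}$ lies in the central half of such a cell. Since $R/2$ is a multiple of $L_0$, this happens with probability $1/2$, conditionally on $B$ and on $X_0$ being in the central half of $I$. By Proposition \ref{prop_rich},
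\[
\Prob(\Omega_n)\geq\frac14\cdot\frac12\cdot\frac12\cdot\frac12-o(1).
\]

By definition, a rich cell of level $0$ contains $r^J\geq q^{-27}$ rich stations with non-overlapping active intervals. Likewise, a rich station contains $r^{K-J}\geq q^{-9}$ rich cells of level $K$, with non-overlapping active intervals, in its first $m-1$ rounds. The bounds in (iii) follow from Lemmas \ref{lem_shadow} and \ref{lem_sweep}, because a cell moves rigidly during its pauses.
\end{proof}

\section{Non-uniqueness of the zero-noise flow}\label{sec_counter}
It suffices to prove Theorem \ref{thm_main} for $d=4$, since further coordinates can be given zero drift. We write the points of $\T^4$ as $(x,y)\in\T\times\T^3$.

\subsection{Admissible vector fields}
Consider a schedule and a Lipschitz function $U:\T^3\to[0,1]$. Consider also a Borel map $F:[0,1]\times\T^4\to\R^3$ which is smooth in space, with spatial derivatives of every order bounded uniformly in time. These data define the vector field
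\begin{equation}\label{eqn_b}
b(t,x,y):=\begin{cases}\big(g(t,x),F(t,x,y)\big)&\text{if }0\leq t\leq1,\\ \big(U(y)/2,\,0\big)&\text{if }1<t\leq2.\end{cases}
\end{equation}
For $\e\geq0$, let $N_\e(\Phi,F)$ be the set of $(h,y)\in\T^4$ for which there are $t\in[0,1]$ and $z\in\T^4$ with $(t,z)\in\operatorname{supp}F$ and $|z-(\Phi_t(h),y)|\leq\e$. By compactness, these sets decrease to $N_0(\Phi,F)$ as $\e\downarrow0$. Put $\Lambda:=e/\lambda$.

\begin{definition}\label{def_adm}
The vector field \eqref{eqn_b} is admissible if
\begin{enumerate}
\item $a<2$, $\|F\|_\infty<1$, $\int_0^1\int_{\T^4}|\nabla F|<1$ and $\int_{\T^3}|\nabla U|<1$;
\item $\sup_h\int_0^1\|\div_yF(t,\Phi_t(h),\cdot)\|_\infty dt<1$;
\item $\Leb{4}(N_0(\Phi,F))<2^{-10}$ and $\Leb{3}(\{U>0\})<2^{-12}/\Lambda$.
\end{enumerate}
\end{definition}

An example is given by $\theta\equiv1/4$, $\vartheta=1/2$, $F=0$ and $U=0$. An admissible vector field is Lipschitz in space, uniformly in time. By (i) and \eqref{eqn_g},
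\begin{equation}\label{eqn_uniform}
\|b\|_\infty\leq3,\qquad\int_0^2\int_{\T^4}|\nabla b|\leq6.
\end{equation}
On $[0,1]$, the Jacobian of its flow is $\partial_h\Phi_t$ times the exponential of the integral of $\div_yF$ along the trajectory. On $[1,2]$, the flow is a shear. So by (ii),
\begin{equation}\label{eqn_density}
\Lambda^{-1}\Leb{4}\leq(e_t)_\#\eta^b\leq\Lambda\Leb{4}\qquad\forall t\in[0,2].
\end{equation}
Let $\gamma_1$ denote the first coordinate of $\gamma\in\Gamma_2$. We consider the closed set $\mathcal A$ and the open set $\mathcal O\supset\mathcal A$ given by
\[
\mathcal A:=\{\gamma_1(0)\in[\tfrac18,\tfrac38],\ \gamma_1(2)\in[\tfrac14,\tfrac34]\},\qquad\mathcal O:=\{\gamma_1(0)\in(0,\tfrac12),\ \gamma_1(2)\in(\tfrac18,\tfrac78)\}.
\]
An integral curve with $\gamma_1(0)\in(0,1/2)$ satisfies $\gamma_1(1)\in(0,\lambda/2)$. It can only belong to $\mathcal O$ if $U$ is positive at its position at time $1$. By \eqref{eqn_density} and (iii),
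\begin{equation}\label{eqn_O}
\eta^b(\mathcal O)\leq2^{-12}.
\end{equation}
The next proposition is the inductive step of the construction.

\begin{proposition}\label{prop_step}
Let $b$ be admissible and $\e>0$. There are an admissible vector field $b'$ and $\nu\in(0,\e)$ such that $\|b'-b\|_{L^1}<\e$ and $\eta^{b'}_\nu(\mathcal A)\geq2^{-9}$.
\end{proposition}

\subsection{The perturbation}
We refine the schedule of $b$ as in Section \ref{sec_compression}, and introduce three more lengths:
\begin{equation}\label{eqn_scales2}
D:=q^{110},\qquad E:=q^{98},\qquad H:=q^{65}.
\end{equation}
Fix an even function $\psi\in C_c^\infty((-1,1);[0,1])$ equal to $1$ on $[-3/4,3/4]$. For $\xi$ in $\R$ or $\R^2$, put $V(\xi):=-\psi(|\xi|)\xi$. For a cell $u$ of level $K$ and a station $v$, define
\begin{align*}
\chi_u(t,x)&:=\psi\big(2(x-\Phi'_t(c_u))/L_K\big)&&\text{during the pause of $u$},\\
\chi_v(t,x)&:=\psi\big((x-\Phi'_t(c_v))/w_J\big)&&\text{during the last pause of $v$},
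\end{align*}
and let both vanish at all other times. At time $t$, each of these cut-offs is supported in the interior of the image of its cell under $\Phi'_t$.

The \emph{address} $\alpha\in\{1,\dots,m\}^J$ of a station lists the rounds in which its ancestors of levels $1,\dots,J-1$, and then the station itself, start. A cell of level $K$ is given the address of the station containing it. Within one segment, the stations with address $\alpha$ share the same active interval, which we call the \emph{slot} $\alpha$. Different slots do not overlap.

For every address $\alpha$ we choose $k_\alpha\in\{1,2,3\}$ and $s_\alpha\in\T^2$. Let $\pi_\alpha y\in\T^2$ be obtained from $y$ by deleting the coordinate $k_\alpha$, and set
\[
\xi_\alpha(y):=[\pi_\alpha y-s_\alpha]_E\in\R^2.
\]
Let $\iota_\alpha:\R^2\to\R^3$ insert a zero in position $k_\alpha$, and let $\mathbf e_k$ be the standard basis of $\R^3$. With $\alpha$ denoting the address of the cell in each term, we define
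\begin{align*}
F_1(t,x,y)&:=\frac{q^8}{\sigma_K}\sum_{u\text{ of level }K}\chi_u(t,x)\,D\,\iota_\alpha V\Big(\frac{\xi_\alpha(y)}D\Big),\\
F_2(t,x,y)&:=\frac{q^2}{\sigma_J}\sum_{v\text{ station}}\chi_v(t,x)\,\psi\Big(\frac{|\xi_\alpha(y)|}{L_J}\Big)\frac H2V\Big(\frac{2[y_{k_\alpha}]_H}H\Big)\mathbf e_{k_\alpha},\\
U_*(y)&:=\prod_{k=1}^3\psi\Big(\frac{[y_k]_H}R\Big).
\end{align*}
The field $F_1$ draws two coordinates towards a shifted lattice of spacing $E$. The field $F_2$ lives very close to that lattice, and draws the third coordinate towards $H\Z$. Let $b'$ be the vector field \eqref{eqn_b} given by the refined schedule, by $F':=F+F_1+F_2$ and by $U':=\max\{U,U_*\}$.

\begin{lemma}\label{lem_adm}
As $n\to\infty$, uniformly in the choice of $(k_\alpha,s_\alpha)_\alpha$, we have $\|F_1+F_2\|_\infty\to0$ and $\|b'-b\|_{L^1}\to0$. Moreover $b'$ is admissible for large $n$.
\end{lemma}
\begin{proof}
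In each of the two sums the terms have disjoint supports. By \eqref{eqn_values} and \eqref{eqn_scales2},
\[
\|F_1\|_\infty\leq\frac{q^8D}{\sigma_K}\leq Cq^{36},\qquad\|F_2\|_\infty\leq\frac{q^2H}{\sigma_J}\leq Cq^5.
\]
A term of $F_1$ lives for a time $\sigma_K$ on a set of volume at most $CL_K(D/E)^2$, and there are $1/(2L_K)$ terms. A term of $F_2$ lives for a time $\sigma_J$ on a set of volume at most $CL_J(L_J/E)^2$, and there are $1/(2L_J)$ terms. Therefore
\begin{align*}
\int_0^1\!\!\int_{\T^4}|\nabla F_1|&\leq Cq^8\Big(\frac DE\Big)^2\Big(1+\frac D{L_K}\Big)\leq Cq^{8+24-31}=Cq,\\
\int_0^1\!\!\int_{\T^4}|\nabla F_2|&\leq Cq^2\Big(\frac{L_J}E\Big)^2\Big(1+\frac H{L_J}\Big)\leq Cq^{2+66-66}=Cq^2.
\end{align*}
The set $\{U_*>0\}$ has measure at most $C(R/H)^3=Cq^{102}$, so $\int|\nabla U_*|\leq Cq^{102}/R=Cq^3$. Together with Lemma \ref{lem_refine}, this gives the two convergences. It also gives condition (i) of Definition \ref{def_adm} and the second part of (iii).

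The curve $t\mapsto\Phi'_t(h)$ meets the support of a cut-off only if the corresponding cell contains $h$. This leaves at most one cell of level $K$ and one station, and they have the same address. Note also that $\xi_\alpha$ does not depend on $y_{k_\alpha}$. Hence
\[
\sup_h\int_0^1\|\div_y(F_1+F_2)(t,\Phi'_t(h),\cdot)\|_\infty dt\leq C(q^8+q^2),\qquad\Leb{4}(N_0(\Phi',F_1+F_2))\leq Cq^{24}.
\]
It remains to account for $F$. Since $\div_yF$ is Lipschitz in $x$ and $\Phi'\to\Phi$ uniformly, the quantity in (ii) for $(\Phi',F)$ converges to the one for $(\Phi,F)$. Moreover $N_0(\Phi',F)\subset N_\delta(\Phi,F)$ with $\delta=\|\Phi'-\Phi\|_\infty\to0$. As the inequalities in Definition \ref{def_adm} are strict, (ii) and (iii) hold for $b'$ when $n$ is large.
\end{proof}

\subsection{Concentration of the noisy particle}
Let $X$ solve \eqref{eqn_X}. Let $Y_0$ be uniform on $\T^3$ and let $B'$ be a three-dimensional Brownian motion. We choose the pairs $(k_\alpha,s_\alpha)$ at random, uniformly in $\{1,2,3\}\times\T^2$. All these variables are independent of each other and of $(X_0,B)$. We first ignore the old field $F$, and consider
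\begin{equation}\label{eqn_Y}
dY_t=(F_1+F_2)(t,X_t,Y_t)dt+\nu dB'_t,\qquad t\in[0,2],
\end{equation}
with zero drift for $t>1$. We shall use the following consequence of Duhamel's formula. If $dz=(-\beta_tz+\varphi_t)dt+d\omega_t$ with $\beta\geq0$ and $\omega$ continuous, then for $s\leq t$
\begin{equation}\label{eqn_duhamel}
|z_t|\leq e^{-\int_s^t\beta}|z_s|+\int_s^t|\varphi|+2\sup_{s\leq u\leq t}|\omega_u-\omega_s|.
\end{equation}

\begin{lemma}\label{lem_conc}
There are events $\Omega_n'\subset\Omega_n$ with $\liminf_n\Prob(\Omega_n')\geq2^{-8}$, on which $\sup_{[0,2]}|\nu B'|\leq R/16$ and $U_*(Y_t)=1$ for all $t\in[1,2]$.
\end{lemma}
\begin{proof}
We condition on $X_0$, $B$ and $Y_0$. We assume that $\Omega_n$ holds and that $|[(Y_0)_k]_H|\leq H/4$ for $k=1,2,3$. By Corollary \ref{cor_visits} and independence, this has probability at least $2^{-8}-o(1)$. It is enough to show that the conclusion holds with conditional probability tending to one, uniformly. This is clear for the bound on $B'$.

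The path $X$ stays in the image of one segment $I$, so only the cells of $I$ contribute to \eqref{eqn_Y}. Let $t_\alpha$ be the beginning of the slot $\alpha$ in $I$. Then $Y_{t_\alpha}$ depends only on the data of the earlier slots and on $B'$ up to time $t_\alpha$. Given this past, $k_\alpha$ is uniform, $\xi_\alpha(Y_{t_\alpha})$ is uniform in a square of side $E$, and these two variables are independent of each other and of
\[
\omega_\alpha:=\sup_{t_\alpha\leq t\leq t_\alpha+T_J}\nu|B'_t-B'_{t_\alpha}|.
\]
By Doob's inequality,
\begin{equation}\label{eqn_doob}
\Prob(\omega_\alpha\geq\delta)\leq\frac{3\nu^2T_J}{\delta^2}\leq\frac{6m}{M^2}\Big(\frac{L_J}\delta\Big)^2\qquad\forall\delta>0.
\end{equation}
During the slot $\alpha$, the coordinates $\pi_\alpha Y$ feel only $F_1$, and the coordinate $Y_{k_\alpha}$ feels only $F_2$.

\medskip
\textbf{Step 1.} (The displacement due to $F_1$ is small) Suppose that $|\xi_\alpha(Y_{t_\alpha})|>2D$ and $\omega_\alpha<D$. Then $F_1$ vanishes along the path during the whole slot $\alpha$. By \eqref{eqn_doob}, the opposite event has probability at most $C(D/E)^2+C(L_J/D)^2\leq Cq^{24}$. In any case, $F_1$ acts during at most $m^{K-J}$ pauses of length $\sigma_K$ in each slot. There are $m^J$ slots and $m^K\leq q^{-40}$, so
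\[
\E\int_0^1|F_1(t,X_t,Y_t)|dt\leq Cm^Kq^{24}q^8D\leq Cq^{102}.
\]
Since $R=q^{99}$, this integral is at most $R/4$ with probability tending to one.

\medskip
\textbf{Step 2.} (Many slots are successful) Consider the slots of the rich stations given by Corollary \ref{cor_visits}. We call such a slot \emph{successful for} $k\in\{1,2,3\}$ if
\[
k_\alpha=k,\qquad|\xi_\alpha(Y_{t_\alpha})|\leq D/2,\qquad\omega_\alpha\leq L_J/4.
\]
By \eqref{eqn_doob}, the last condition has probability at least $1/2$. So, given the past, success for $k$ has a constant probability, which is at least
\[
\frac13\cdot\frac\pi4\Big(\frac DE\Big)^2\cdot\frac12\geq\frac{q^{24}}8.
\]
The number of slots successful for $k$ is thus binomial, with mean at least $q^{-27}q^{24}/8$. With probability tending to one, it is at least $q^{-3}/16$ for each $k$.

\medskip
\textbf{Step 3.} (A successful slot) In a successful slot, put $z:=\xi_\alpha(Y)$. As long as $|z|\leq3D/4$, it solves
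\[
dz=-\beta_tz\,dt+\nu\,d(\pi_\alpha B'),\qquad\beta_t:=\frac{q^8}{\sigma_K}\sum_u\chi_u(t,X_t).
\]
By \eqref{eqn_duhamel}, $|z|\leq D/2+L_J/2<3D/4$ throughout the slot. Let $v$ be the rich station of this slot. By Corollary \ref{cor_visits}(iii), the integral of $\beta$ from $t_\alpha$ to the beginning of the last pause of $v$ is at least $q^{-9}q^8=q^{-1}$. During this pause we therefore have, for large $n$,
\[
|z|\leq e^{-1/q}D+L_J/2\leq3L_J/4.
\]
Using Corollary \ref{cor_visits}(iii) again, we conclude that
\begin{equation}\label{eqn_on}
\chi_v(t,X_t)\,\psi\big(|\xi_\alpha(Y_t)|/L_J\big)=1\qquad\text{throughout the last pause of $v$.}
\end{equation}

\medskip
\textbf{Step 4.} (Conclusion) Assume that the events of Steps 1 and 2 hold, and that $\sup_{[0,2]}|\nu B'|\leq R/16$. Fix $k$, and now put $z:=[Y_k]_H$, so that $|z_0|\leq H/4$. As long as $|z|\leq3H/8$, the $k$-th component of $F_2$ along the path has the form $-\beta_tz_t$ with $\beta_t\geq0$. We apply \eqref{eqn_duhamel}, with $\varphi$ the $k$-th component of $F_1$, and obtain
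\[
|z_t|\leq e^{-\int_0^t\beta}\frac H4+\frac R4+\frac R8.
\]
Since $R/H\to0$, the condition $|z|\leq3H/8$ is never violated. By \eqref{eqn_on}, each slot successful for $k$ contributes $q^2$ to the integral of $\beta$. Hence $\int_0^1\beta\geq1/(16q)$. For large $n$, this gives $|z_t|\leq R/2$ for all $t\in[1,2]$. As this holds for $k=1,2,3$, we have $U_*(Y_t)=1$ on $[1,2]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_step}]
On $\Omega_n'$ and for $t\in[0,1]$, the point $(X_t,Y_t)$ is within
\[
\delta_n:=2R+\|\Phi'-\Phi\|_\infty+C q^5
\]
of $(\Phi_t(X_0),Y_0)$, where $Cq^5$ bounds $\|F_1+F_2\|_\infty$. Since $\delta_n\to0$, we have $\Leb{4}(N_{\delta_n}(\Phi,F))<2^{-10}$ for large $n$. By Lemma \ref{lem_conc}, the event
\[
\Omega_n'\cap\{(X_0,Y_0)\notin N_{\delta_n}(\Phi,F)\}
\]
then has probability at least $2^{-9}$.

On this event the path never meets the support of $F$. Let $Z$ solve \eqref{eqn_SDE} with drift $b'$, initial point $(X_0,Y_0)$ and noise $(B,B')$. As $b'$ is Lipschitz in space, $Z$ coincides with $(X,Y)$ on $[0,1]$. On $[1,2]$, its last three coordinates are still given by $Y$, so its first coordinate has drift $U'(Y_t)/2=1/2$. At time $2$, this coordinate is therefore within $2R$ of $\lambda X_0+1/2$. Since $X_0\in[1/8,3/8]$, we have $Z\in\mathcal A$.

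Thus the average of $\eta^{b'}_\nu(\mathcal A)$ over the choices of $(k_\alpha,s_\alpha)_\alpha$ is at least $2^{-9}$. We fix a choice for which $\eta^{b'}_\nu(\mathcal A)\geq2^{-9}$. For large $n$, Lemma \ref{lem_adm} gives the remaining claims.
\end{proof}

\subsection{Construction of the vector field}
\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $\operatorname{dist}$ be a metric for narrow convergence of probability measures on $\Gamma_2$ which is dominated by the total variation distance.

\medskip
\textbf{Step 1.} (Induction) Start from an admissible $b_0$ and $\e_0=1$. Given $b_{k-1}$ and $\e_{k-1}$, Proposition \ref{prop_step} provides an admissible $b_k$ and $\nu_k<\e_{k-1}$ with
\[
\|b_k-b_{k-1}\|_{L^1}<\e_{k-1},\qquad\eta^{b_k}_{\nu_k}(\mathcal A)\geq2^{-9}.
\]
Since $b_k$ is Lipschitz in space, Gr\"onwall's lemma gives $\nu_k'<\e_{k-1}$ such that $\operatorname{dist}(\eta^{b_k}_{\nu_k'},\eta^{b_k})<1/k$. By Lemma \ref{lem_girsanov}, we can choose $\e_k\in(0,\e_{k-1}/2]$ such that every vector field $b$ with $\|b\|_\infty\leq3$ and $\|b-b_k\|_{L^1}\leq2\e_k$ satisfies
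\begin{equation}\label{eqn_final}
\eta^b_{\nu_k}(\mathcal A)\geq2^{-10},\qquad\operatorname{dist}(\eta^b_{\nu_k'},\eta^{b_k})<2/k.
\end{equation}
The sequence $(b_k)$ converges in $L^1$ to a Borel vector field $b$ with $|b|\leq3$. We have $\|b-b_k\|_{L^1}\leq2\e_k$, so $b$ satisfies \eqref{eqn_final} for every $k$. By \eqref{eqn_uniform} and Fatou's lemma, $b\in L^1((0,2);BV(\T^4;\R^4))$.

\medskip
\textbf{Step 2.} (The flow of $b$) The measures $\eta^{b_k}$ are tight. Let $\eta$ be a limit point. Its initial marginal is $\Leb{4}$, and its one-time marginals satisfy the bounds in \eqref{eqn_density}. For every continuous vector field $c$ and every $t$, these bounds give
\[
\int1\wedge\Big|\gamma(t)-\gamma(0)-\int_0^tb(s,\gamma(s))ds\Big|\eta(d\gamma)\leq\Lambda\|b-c\|_{L^1}+\Lambda\limsup_k\|b_k-c\|_{L^1}=2\Lambda\|b-c\|_{L^1}.
\]
So $\eta$ is concentrated on integral curves of $b$, and its marginals solve \eqref{eqn_CE}. Hence $b$ is nearly incompressible. By Lemma \ref{lem_pairs} and the discussion following it, $\eta=\eta^b$. It follows that $\eta^{b_k}\to\eta^b$. Together with \eqref{eqn_final}, this proves (i).

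\medskip
\textbf{Step 3.} (The other limit) Since $\mathcal O$ is open, \eqref{eqn_O} passes to the limit and gives $\eta^b(\mathcal O)\leq2^{-12}$. Since $\mathcal A$ is closed, \eqref{eqn_final} shows that every limit point of $(\eta^b_{\nu_k})$ gives mass at least $2^{-10}$ to $\mathcal A\subset\mathcal O$. This proves (ii). Finally, the first integral in \eqref{eqn_gap} equals $\eta^b_{\nu_k}(\mathcal A)$, and the second is at most $\eta^b(\mathcal O)$.
\end{proof}

\end{document}
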